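\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\qedsymbol{$\blacksquare$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\SE}{\mathrm{SE}(3)}
\newcommand{\so}{\mathfrak{so}(3)}
\newcommand{\se}{\mathfrak{se}(3)}
\newcommand{\Lt}{\mathrm{L}^2}
\newcommand{\Ho}{\mathrm{H}^1}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
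\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\axl}{axl}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Gamma-limit for geometrically nonlinear\\
Cosserat shells via the Euclidean group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mohammadi Saem, Ghiba and Neff obtained a membrane-like Cosserat model for curved shells as the $\Gamma$-limit of three-dimensional isotropic Cosserat elasticity. We give a short, self-contained proof of their theorem, including the explicit limit energies, equi-coercivity and external loads. The deformation and the microrotation are treated as one map $g$ into the Euclidean group. The energy is convex in $g^{-1}\nabla g$, and the curvature of the reference surface perturbs it only by $O(h)$, where $h$ is the thickness. The lower bound then takes one line, and the recovery sequence is $g$ multiplied by one matrix exponential. Both limit energies follow from the same two completions of squares. We also make precise which Dirichlet condition the limit inherits.
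\end{abstract}

\tableofcontents

\section{Introduction}

A shell is a body that occupies a layer of small thickness $h$ around a curved surface, and a shell theory replaces its energy by an energy on that surface. Such a theory may be postulated directly or computed from an ansatz through the thickness. It may also be identified as a \emph{$\Gamma$-limit} for $h\to0$, in which case compactness guarantees that three-dimensional minimizers accumulate at two-dimensional ones. For classical nonlinear elasticity and energies of order $h$, this was done by Le Dret and Raoult \cite{LR95,LR96}.

In \emph{Cosserat elasticity} the deformation $\varphi$ is accompanied by an independent field of rotations $Q$, whose derivatives also carry energy. Neff and Che{\l}mi\'nski \cite{NC07} found the corresponding $\Gamma$-limit for flat reference configurations. Mohammadi Saem, Ghiba and Neff \cite{MGN} treated curved ones, and their theorem is the subject of this paper. The explicit curvature energy in its statement was computed in a second article, written with Bulgariu \cite{MBGN}. We know of no proof other than the one formed by these two articles. It constructs four homogenized energies, two of them depending on $h$, and determines them by long tensor calculations. It then estimates the membrane and the curvature terms separately along a recovery family with two parameters.

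Here we regard $(\varphi,Q)$ as a single map $g$ into the group $\SE$ of rigid motions, and we let $h\to0$ \emph{before} minimizing over the transverse derivative. The proof rests on three observations.
\begin{itemize}
\item The energy is a convex quadratic functional $\cF_h$ of $(g^{-1}\partial_1g,\,g^{-1}\partial_2g,\,h^{-1}g^{-1}\partial_3g)$, and $\cF_h=\cF_0+O(h)$ on bounded sets. Hence no homogenized energy is needed at positive thickness.
\item If $g$ and $\zeta$ do not depend on the transverse variable $\eta_3$, then the third of these three fields, computed for $g\exp(h\eta_3\zeta)$, is exactly $\zeta$. This gives the recovery sequence for both unknowns without any expansion of the energy.
\item In an orthonormal basis containing the normal, the remaining minimization decouples. It is the same problem for the membrane part and for the curvature part.
\end{itemize}

The ingredients are known. The description of Cosserat media by $\SE$ and $g^{-1}\nabla g$ is standard in geometric mechanics, see Boyer and Renda \cite{BR17} and Kikuchi and Adhikari \cite{KA23}. The minimization over the transverse derivative, with a corrector vanishing on the lateral boundary, goes back to \cite{LR95}. Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM03} keep the limit of this derivative as a variable. For the rotation alone, the exponential ansatz is that of \cite{NC07,MGN}. For maps of curved films into hypersurfaces, Di Fratta and Slastikov \cite{DS22} use a nearest point projection in its place. Our contribution is the arrangement of these ideas that removes the calculations. No result of the cited papers is used.

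Sections~\ref{s:not} and~\ref{s:model} fix the notation and the model. Section~\ref{s:comp} contains the compactness argument and Section~\ref{s:hom} the algebra. The main result, Theorem~\ref{t:main}, is stated and proved in Section~\ref{s:main}, and loads are added in Section~\ref{s:loads}. In Section~\ref{s:compare} we compare with \cite{MGN}. In particular, the statement printed there contains two misprints and needs a correction for boundary data that vary through the thickness.

\section{Notation}\label{s:not}

Vectors and matrices carry the Euclidean scalar product $\langle\cdot,\cdot\rangle$ and norm $\norm{\cdot}$. The symbols $\sym$, $\skw$, $\dev$ and $\tr$ have their usual meaning, $\id$ is an identity matrix, $z\otimes n=zn^T$, and $(z_1|z_2|z_3)$ has the columns $z_i$. The isomorphism $\axl\colon\so\to\R^3$ is defined by $Az=(\axl A)\times z$. The Euclidean group and its Lie algebra are the sets of $4\times4$ matrices
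\[
\SE=\left\{\begin{pmatrix}Q&\varphi\\0&1\end{pmatrix}: Q\in\SO,\ \varphi\in\R^3\right\},\qquad
\se=\left\{\begin{pmatrix}A&v\\0&0\end{pmatrix}: A\in\so,\ v\in\R^3\right\}.
\]
The matrix exponential maps $\se$ into $\SE$.

Let $\omega\subset\R^2$ be a bounded Lipschitz domain and let $\gamma\subset\partial\omega$ have positive length. We put
\[
\Omega_1=\omega\times(-\tfrac12,\tfrac12),\qquad \Gamma_1=\gamma\times(-\tfrac12,\tfrac12).
\]
Points of $\Omega_1$ are denoted by $\eta$, and $\partial_i=\partial/\partial\eta_i$. Functions on $\omega$ are identified with functions on $\Omega_1$ that are independent of $\eta_3$. Constants $c,C>0$ depend only on the data, not on $h$. Throughout, $(h_j)$ is an arbitrary sequence of positive thicknesses tending to $0$.

Functionals $\cJ_h$ on a metric space \emph{$\Gamma$-converge} to $\cJ_0$ if, for every such $(h_j)$ and every $g$, all sequences $g_j\to g$ satisfy $\liminf\cJ_{h_j}(g_j)\ge\cJ_0(g)$, and at least one satisfies $\limsup\cJ_{h_j}(g_j)\le\cJ_0(g)$.

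We use the following textbook facts. The embedding $\Ho(\Omega_1)\to\Lt(\Omega_1)$ and the trace map $\Ho(\Omega_1)\to\Lt(\Gamma_1)$ are compact. Poincar\'e's inequality $\norm{u}_{\Lt}\le C\norm{\nabla u}_{\Lt}$ holds if $u\in\Ho(\Omega_1)$ vanishes on $\Gamma_1$. A convex continuous functional on a Hilbert space is weakly lower semicontinuous.

\section{The three-dimensional Cosserat model}\label{s:model}

\subsection{The variational problem on the fixed domain $\Omega_1$}\label{s:hyp}

The following hypotheses are in force throughout. The midsurface is given by an injective map $y_0\in C^2(\overline\omega,\R^3)$ with unit normal $n_0$, such that $\det(\nabla y_0|n_0)\ge a_0>0$ on $\overline\omega$. The shell of thickness $h$ is parametrized over $\Omega_1$ by $\Theta_h=y_0+h\eta_3n_0$. With $\nabla^h=(\partial_1|\partial_2|h^{-1}\partial_3)$, the scaled gradient $\nabla^h\Theta_h$ equals
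\[
G_h:=(\nabla y_0|n_0)+h\eta_3(\nabla n_0|0),
\]
a formula we also use for $h=0$. We consider only $h\le h_0$, where $h_0\in(0,1]$ is so small that $\det G_h\ge a_0/2$ for all these $h$.

The strain energy and the curvature energy are
\begin{align*}
W_{\rm mp}(U)&=\mu\norm{\sym(U-\id)}^2+\mu_c\norm{\skw(U-\id)}^2+\tfrac\lambda2[\tr(U-\id)]^2,\\
W_{\rm curv}(K)&=\mu L_c^2\big(b_1\norm{\sym K}^2+b_2\norm{\skw K}^2+b_3[\tr K]^2\big),
\end{align*}
where $b_1=a_1$, $b_2=a_2$, $b_3=4a_3-a_1/3$, and
\[
\mu>0,\qquad \kappa=\tfrac13(2\mu+3\lambda)>0,\qquad \mu_c>0,\qquad L_c>0,\qquad a_1,a_2,a_3>0.
\]
As functions of $U-\id$ and of $K$, respectively, both energies have the form
\begin{equation}\label{e:q}
q(X)=\alpha\norm{\sym X}^2+\beta\norm{\skw X}^2+\delta[\tr X]^2,\qquad \alpha>0,\quad\beta>0,\quad\alpha+3\delta>0.
\end{equation}
Such a form is positive definite, since $\norm{\sym X}^2=\norm{\dev\sym X}^2+\frac13[\tr X]^2$.

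We work in $\cX=\Lt(\Omega_1,\R^3)\times\Lt(\Omega_1,\SO)$ with the $\Lt$ metric. Given $\varphi_d\in\Ho(\Omega_1,\R^3)$, the admissible sets are
\begin{align*}
\cS&=\{(\varphi,Q)\in\Ho(\Omega_1,\R^3)\times\Ho(\Omega_1,\SO):\ \varphi=\varphi_d\text{ on }\Gamma_1\},\\
\cS_\omega&=\{(m,Q)\in\Ho(\omega,\R^3)\times\Ho(\omega,\SO):\ m=\varphi_d\text{ on }\Gamma_1\}.
\end{align*}
Thus $\cS_\omega$ consists of the elements of $\cS$ that are independent of $\eta_3$. The elastic energy of the shell, pulled back to $\Omega_1$ and divided by $h$, is
\begin{equation}\label{e:Jh}
\cJ_h(\varphi,Q)=\int_{\Omega_1}\Big[W_{\rm mp}\big(Q^T\nabla^h\varphi\,G_h^{-1}\big)+W_{\rm curv}\big(K_h(Q)\,G_h^{-1}\big)\Big]\det G_h\,d\eta
\end{equation}
for $(\varphi,Q)\in\cS$, where
\[
K_h(Q)=\big(\axl(Q^T\partial_1Q)\,\big|\,\axl(Q^T\partial_2Q)\,\big|\,h^{-1}\axl(Q^T\partial_3Q)\big).
\]
We set $\cJ_h=+\infty$ on $\cX\setminus\cS$. This is the functional $\cJ_h^\natural$ of \cite{MGN}.

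\subsection{The energy in terms of one unknown}

From now on we identify $(\varphi,Q)$ with the $\SE$-valued map $g=\left(\begin{smallmatrix}Q&\varphi\\0&1\end{smallmatrix}\right)$. For $g\in\cS$ we have, almost everywhere,
\begin{equation}\label{e:MC}
g^{-1}\partial_ig=\begin{pmatrix}Q^T\partial_iQ&Q^T\partial_i\varphi\\0&0\end{pmatrix}\in\se,
\qquad \norm{g^{-1}\partial_ig}=\norm{\partial_ig}.
\end{equation}
We write
\[
D'g=(g^{-1}\partial_1g,\ g^{-1}\partial_2g),\qquad
D_hg=(D'g,\ h^{-1}g^{-1}\partial_3g)\in\cH:=\Lt(\Omega_1,\se)^3.
\]
For $Z=(Z_1,Z_2,Z_3)\in\cH$ with $Z_i=\left(\begin{smallmatrix}A_i&v_i\\0&0\end{smallmatrix}\right)$, and for $0\le h\le h_0$, let
\[
\cF_h(Z)=\int_{\Omega_1}\Big[W_{\rm mp}\big((v_1|v_2|v_3)G_h^{-1}\big)+W_{\rm curv}\big((\axl A_1|\axl A_2|\axl A_3)G_h^{-1}\big)\Big]\det G_h\,d\eta.
\]
Then $\cJ_h(g)=\cF_h(D_hg)$ for $g\in\cS$ and $h>0$.

\begin{lemma}\label{l:F}
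The functional $\cF_0$ is convex and continuous on $\cH$, and for all $Z\in\cH$
\[
\cF_h(Z)\ge c\norm{Z}_{\cH}^2-C,\qquad |\cF_h(Z)-\cF_0(Z)|\le Ch\big(1+\norm{Z}_{\cH}^2\big).
\]
\end{lemma}

\begin{proof}
The matrices $G_h(\eta)$ lie in a fixed compact subset of $\mathrm{GL}^+(3)$, and $\norm{G_h-G_0}\le Ch$. The integrand of $\cF_h$ is a polynomial of degree two in $Z$ whose coefficients are smooth functions of $G_h$. These coefficients are therefore bounded, and they differ by at most $Ch$ from their values at $h=0$. The quadratic part is positive definite by \eqref{e:q}, uniformly so by compactness. All assertions follow.
\end{proof}

\section{Equi-coercivity and compactness}\label{s:comp}

\begin{theorem}\label{t:comp}
If $\sup_j\cJ_{h_j}(g_j)<\infty$, then there are $g\in\cS_\omega$ and $\zeta\in\Lt(\Omega_1,\se)$ such that, along a subsequence,
\[
g_j\to g\ \text{ in }\cX,\qquad g_j\rightharpoonup g\ \text{ in }\Ho,\qquad D_{h_j}g_j\rightharpoonup(D'g,\zeta)\ \text{ in }\cH.
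\]
\end{theorem}

\begin{proof}
By \eqref{e:MC}, every $g\in\cS$ satisfies $\norm{\nabla g}_{\Lt}\le\norm{D_hg}_{\cH}$ and $\norm{\partial_3g}_{\Lt}\le h\norm{D_hg}_{\cH}$. Lemma~\ref{l:F}, Poincar\'e's inequality for $\varphi-\varphi_d$, and $\norm{Q}^2=3$ give
\begin{equation}\label{e:apriori}
\norm{g}_{\Ho}^2+\norm{D_hg}_{\cH}^2\le C\big(1+\cJ_h(g)\big).
\end{equation}
Hence, along a subsequence, $D_{h_j}g_j$ converges weakly in $\cH$, and $g_j=(\varphi_j,Q_j)$ converges to some $g=(\varphi,Q)$ weakly in $\Ho$, strongly in $\Lt$ and almost everywhere. The limit takes values in $\SE$, satisfies the boundary condition and has $\partial_3g=0$. So $g\in\cS_\omega$.

For $\Phi\in\Lt(\Omega_1,\R^{3\times4})$, dominated convergence gives $Q_j\Phi\to Q\Phi$ in $\Lt$. Therefore, for $i=1,2$,
\[
\int_{\Omega_1}\langle Q_j^T\partial_i(Q_j|\varphi_j),\Phi\rangle\,d\eta
=\int_{\Omega_1}\langle\partial_i(Q_j|\varphi_j),Q_j\Phi\rangle\,d\eta
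\longrightarrow\int_{\Omega_1}\langle Q^T\partial_i(Q|\varphi),\Phi\rangle\,d\eta.
\]
By \eqref{e:MC}, this says that $D'g_j\rightharpoonup D'g$.
\end{proof}

\section{The construction of the limit energy}\label{s:hom}

\subsection{An auxiliary minimization problem}

Given a unit vector $n$, we split $X\in\R^{3\times3}$ into $X^\parallel=(\id-n\otimes n)X$ and $X^\perp=(n\otimes n)X$. Note that $\norm{X^\perp}=\norm{X^Tn}$.

\begin{lemma}\label{l:alg}
Let $q$ be as in \eqref{e:q}, and let $Xn=0$. Then
\[
\min_{z\in\R^3}q(X+z\otimes n)=\alpha\norm{\sym X^\parallel}^2+\beta\norm{\skw X^\parallel}^2+\frac{\alpha\delta}{\alpha+\delta}[\tr X^\parallel]^2+\frac{2\alpha\beta}{\alpha+\beta}\norm{X^\perp}^2,
\]
and the minimum is attained at $z^*=\frac{\beta-\alpha}{\alpha+\beta}X^Tn-\frac{\delta}{\alpha+\delta}(\tr X)\,n$.
\end{lemma}

\begin{proof}
The statement is invariant under orthogonal changes of basis, so we may take $n=e_3$. Then
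\[
X=\begin{pmatrix}B&0\\w^T&0\end{pmatrix},\qquad z=\begin{pmatrix}u\\s\end{pmatrix},\qquad X+z\otimes n=\begin{pmatrix}B&u\\w^T&s\end{pmatrix},
\]
where the block $B\in\R^{2\times2}$ represents $X^\parallel$ and $w\in\R^2$ represents $X^\perp$. With $\tau=\tr B$,
\[
q(X+z\otimes n)=\alpha\norm{\sym B}^2+\beta\norm{\skw B}^2+\Big[\tfrac\alpha2\norm{u+w}^2+\tfrac\beta2\norm{u-w}^2\Big]+\Big[\alpha s^2+\delta(\tau+s)^2\Big].
\]
The two brackets are equal to
\[
\frac{2\alpha\beta}{\alpha+\beta}\norm{w}^2+\frac{\alpha+\beta}{2}\Big\lVert u-\frac{\beta-\alpha}{\alpha+\beta}w\Big\rVert^2
\qquad\text{and}\qquad
\frac{\alpha\delta}{\alpha+\delta}\tau^2+(\alpha+\delta)\Big(s+\frac{\delta\tau}{\alpha+\delta}\Big)^2.
\]
Since $\alpha+\beta>0$ and $3(\alpha+\delta)=2\alpha+(\alpha+3\delta)>0$, the claim follows.
\end{proof}

\subsection{Homogenized membrane and curvature energies}

For $g=(m,Q)\in\cS_\omega$, the \emph{shell strain tensor} and the \emph{bending-curvature tensor} are
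\[
\cE=(Q^T\nabla m-\nabla y_0\,|\,0)\,G_0^{-1},\qquad
\cK=\big(\axl(Q^T\partial_1Q)\,|\,\axl(Q^T\partial_2Q)\,|\,0\big)\,G_0^{-1}.
\]
Splitting them with respect to $n=n_0$, we define
\begin{align}
W_{\rm mp}^{\rm hom}(\cE)&=\mu\norm{\sym\cE^\parallel}^2+\mu_c\norm{\skw\cE^\parallel}^2+\frac{\lambda\mu}{\lambda+2\mu}[\tr\cE^\parallel]^2+\frac{2\mu\mu_c}{\mu+\mu_c}\norm{\cE^\perp}^2,\label{e:Wm}\\
W_{\rm curv}^{\rm hom}(\cK)&=\mu L_c^2\Big(b_1\norm{\sym\cK^\parallel}^2+b_2\norm{\skw\cK^\parallel}^2+\frac{b_1b_3}{b_1+b_3}[\tr\cK^\parallel]^2+\frac{2b_1b_2}{b_1+b_2}\norm{\cK^\perp}^2\Big),\label{e:Wc}
\end{align}
and
\begin{equation}\label{e:J0}
\cJ_0(g)=
\begin{cases}
\displaystyle\int_\omega\big[W_{\rm mp}^{\rm hom}(\cE)+W_{\rm curv}^{\rm hom}(\cK)\big]\det(\nabla y_0|n_0)\,d\omega&\text{if }g\in\cS_\omega,\\[1ex]
+\infty&\text{if }g\in\cX\setminus\cS_\omega.
\end{cases}
\end{equation}

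\begin{lemma}\label{l:min}
For $g\in\cS_\omega$ we have
\[
\cJ_0(g)=\min\{\cF_0(D'g,\zeta):\ \zeta\in\Lt(\Omega_1,\se)\},
\]
and the minimum is attained at some $\zeta^*\in\Lt(\omega,\se)$.
\end{lemma}

\begin{proof}
Since $G_0e_3=n_0$, we have $\cE n_0=\cK n_0=0$. Since $G_0^Tn_0=e_3$, we have $(0|0|z)G_0^{-1}=z\otimes n_0$ for all $z\in\R^3$. Hence, for $\zeta=\left(\begin{smallmatrix}A&v\\0&0\end{smallmatrix}\right)$, the integrand of $\cF_0(D'g,\zeta)$ is
\[
\Big[W_{\rm mp}\big(\id+\cE+(v-n_0)\otimes n_0\big)+W_{\rm curv}\big(\cK+(\axl A)\otimes n_0\big)\Big]\det G_0.
\]
We minimize pointwise in $v$ and in $A$ by Lemma~\ref{l:alg}, with $(\alpha,\beta,\delta)=(\mu,\mu_c,\lambda/2)$ and $(\alpha,\beta,\delta)=\mu L_c^2(b_1,b_2,b_3)$, respectively. The minima are \eqref{e:Wm} and \eqref{e:Wc}. As $\cE$ and $\cK$ belong to $\Lt(\omega)$, the formula for $z^*$ shows that the minimizers do too.
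\end{proof}

\section{$\Gamma$-convergence of the rescaled energies}\label{s:main}

We can now state the theorem of \cite[Section 7]{MGN}.

\begin{theorem}\label{t:main}
Let $y_0\in C^2(\overline\omega,\R^3)$ be injective with $\det(\nabla y_0|n_0)\ge a_0>0$, let $\varphi_d\in\Ho(\Omega_1,\R^3)$, and let $\mu,\kappa,\mu_c,L_c,a_1,a_2,a_3>0$. Then, as $h\to0$, the functionals $\cJ_h$ in \eqref{e:Jh} are equi-coercive and $\Gamma$-converge in $\cX$ to the functional $\cJ_0$ given by \eqref{e:Wm}--\eqref{e:J0}.
\end{theorem}

Equi-coercivity, meaning that sequences of bounded energy are relatively compact in $\cX$, is part of Theorem~\ref{t:comp}. The two inequalities are the next two lemmas.

\subsection{Step 1: the lim-inf inequality}

\begin{lemma}\label{l:inf}
If $g_j\to g$ in $\cX$, then $\liminf_j\cJ_{h_j}(g_j)\ge\cJ_0(g)$.
\end{lemma}

\begin{proof}
We may assume that the lower limit is finite. We pass to a subsequence along which it is a limit and the conclusions of Theorem~\ref{t:comp} hold. In particular, $g\in\cS_\omega$. By Lemma~\ref{l:F}, the weak lower semicontinuity of $\cF_0$, and Lemma~\ref{l:min},
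\[
\lim_j\cJ_{h_j}(g_j)=\lim_j\cF_0(D_{h_j}g_j)\ge\cF_0(D'g,\zeta)\ge\cJ_0(g).\qedhere
\]
\end{proof}

\subsection{Step 2: the recovery sequence}

\begin{lemma}\label{l:sup}
For every $g\in\cX$ there are $g_j\to g$ in $\cX$ with $\limsup_j\cJ_{h_j}(g_j)\le\cJ_0(g)$.
\end{lemma}

\begin{proof}
If $g\notin\cS_\omega$, take $g_j=g$. Otherwise let $\zeta^*$ be as in Lemma~\ref{l:min}, and choose
\[
\zeta_j\in C_c^\infty(\omega,\se)\qquad\text{with}\qquad\zeta_j\to\zeta^*\ \text{ in }\Lt,\qquad h_j\norm{\zeta_j}_{C^1}\to0.
\]
For instance, take test functions $\zeta^{(k)}\to\zeta^*$ in $\Lt$ with $\zeta^{(0)}=0$, and let $\zeta_j=\zeta^{(k)}$ for the largest $k\le j$ with $\norm{\zeta^{(k)}}_{C^1}\le h_j^{-1/2}$. Define
\begin{equation}\label{e:rec}
g_j=gP_j,\qquad P_j=\exp(h_j\eta_3\zeta_j).
\end{equation}
The map $P_j$ is smooth, takes values in $\SE$ and equals $\id$ near the lateral boundary. Hence $g_j\in\cS$. Since $h_j\eta_3\zeta_j\to0$ in $C^1(\overline{\Omega}_1)$ and $\exp$ is smooth, $P_j^{\pm1}\to\id$ in $C^1(\overline{\Omega}_1)$. So $g_j\to g$ in $\cX$. The product rule, together with $\partial_3g=0$ and $\partial_3P_j=h_jP_j\zeta_j$, gives
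\begin{align*}
g_j^{-1}\partial_ig_j&=P_j^{-1}(g^{-1}\partial_ig)P_j+P_j^{-1}\partial_iP_j\longrightarrow g^{-1}\partial_ig\qquad(i=1,2),\\
h_j^{-1}g_j^{-1}\partial_3g_j&=\zeta_j\longrightarrow\zeta^*,
\end{align*}
strongly in $\Lt$. Thus $D_{h_j}g_j\to(D'g,\zeta^*)$ in $\cH$, and Lemma~\ref{l:F} yields
\[
\cJ_{h_j}(g_j)=\cF_{h_j}(D_{h_j}g_j)\longrightarrow\cF_0(D'g,\zeta^*)=\cJ_0(g).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{The $\Gamma$-limit in the presence of external loads}\label{s:loads}

Let $f_h\in\Lt(\Omega_1,\R^3)$ and $M_h\in\Lt(\Gamma_1,\R^{3\times3})$ be the body force and the boundary couple, pulled back to the fixed domain. They may be independent of $h$; we need only that $f_h\rightharpoonup f_0$ and $M_h\rightharpoonup M_0$ in $\Lt$. Their potential per unit thickness is
\[
\Pi_h(\varphi,Q)=\int_{\Omega_1}\langle f_h,\varphi-\Theta_h\rangle\,d\eta+\int_{\Gamma_1}\langle M_h,Q\rangle\,dS.
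\]
For $h=0$ and $(m,Q)\in\cS_\omega$ this becomes
\[
\Pi_0(m,Q)=\int_\omega\Big\langle\int_{-1/2}^{1/2}f_0\,d\eta_3,\ m-y_0\Big\rangle\,d\omega+\int_\gamma\Big\langle\int_{-1/2}^{1/2}M_0\,d\eta_3,\ Q\Big\rangle\,ds,
\]
which is the coefficient of $h$ in the expansion of the load potential in \cite[Section 8]{MGN}. For $h\ge0$, let $\cI_h=\cJ_h-\Pi_h$ where $\cJ_h$ is finite, and $\cI_h=+\infty$ elsewhere in $\cX$.

\begin{theorem}\label{t:loads}
Under the hypotheses of Theorem~\ref{t:main}, the functionals $\cI_h$ are equi-coercive and $\Gamma$-converge in $\cX$ to $\cI_0$.
\end{theorem}

\begin{proof}
The loads are bounded along $(h_j)$, so $|\Pi_{h_j}(g)|\le C(1+\norm{g}_{\Ho})$. By \eqref{e:apriori} and Young's inequality, $\cI_{h_j}\ge\frac12\cJ_{h_j}-C$. Hence an upper bound on $\cI_{h_j}(g_j)$ implies one on $\cJ_{h_j}(g_j)$, which gives equi-coercivity.

If $g_j\to g$ in $\cX$ and $\cJ_{h_j}(g_j)$ is bounded, then $g_j\rightharpoonup g$ in $\Ho$ by \eqref{e:apriori}. The traces then converge strongly in $\Lt(\Gamma_1)$, and $\Theta_{h_j}\to y_0$ uniformly. Therefore $\Pi_{h_j}(g_j)\to\Pi_0(g)$. This applies to every convergent sequence along which $\cI_{h_j}$ is bounded above, and to the sequence \eqref{e:rec}. So Lemmas~\ref{l:inf} and~\ref{l:sup} carry over to $\cI_h$.
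\end{proof}

\section{Consistency with the original result}\label{s:compare}

\subsection{A comparison of the statements}

Theorem~\ref{t:main} has the hypotheses and the topology of the theorem in \cite{MGN}. We have corrected two misprints of the arXiv text. The factor $\norm{\cK^\perp}$ in \eqref{e:Wc} must be squared, and the limiting Dirichlet condition holds on $\gamma$, where the datum is prescribed, rather than on all of $\partial\omega$.

That condition is written in \cite{MGN} as $m=\varphi_d(\cdot,\cdot,0)$. If the trace of $\varphi_d$ on $\Gamma_1$ is independent of $\eta_3$, this describes exactly our set $\cS_\omega$. Otherwise $\cS_\omega$ is empty, and Theorem~\ref{t:main} shows that the $\Gamma$-limit is identically $+\infty$, so that the printed condition is not correct. For example, let $y_0=(\eta_1,\eta_2,0)$, $\gamma=\partial\omega$ and $\varphi_d(\eta)=\eta$. The printed limit vanishes at $(y_0,\id)$, whereas by Theorem~\ref{t:comp} no sequence has bounded energy.

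Evaluation at $\eta_3=0$ does give the right condition if the datum is prescribed before the rescaling. This case includes the clamped shell, $\varphi=\Theta_h$ on $\Gamma_1$, and it follows from what we have proved.

\begin{corollary}
Let $\psi\colon\overline{\Omega}_1\to\R^3$ be Lipschitz and put $\psi_h(\eta)=\psi(\eta_1,\eta_2,h\eta_3)$. Let $\widehat{\cJ}_h$ be the functional \eqref{e:Jh} with the boundary datum $\psi_h$. Then the $\widehat{\cJ}_h$ are equi-coercive and $\Gamma$-converge to \eqref{e:J0} with the boundary condition $m=\psi(\cdot,\cdot,0)$ on $\gamma$.
\end{corollary}

\begin{proof}
Let $\cJ_h$ and $\cS$ correspond to the datum $\varphi_d=\psi_0$, and put
\[
w_h=\max\big\{0,\ 1-h^{-1}\dist((\eta_1,\eta_2),\partial\omega)\big\}\,(\psi_h-\psi_0).
\]
Then $\norm{w_h}\le Ch$ and $\norm{\nabla^hw_h}\le C$ almost everywhere, and the measure of the support of $w_h$ tends to $0$. Hence $w_h\to0$ and $\nabla^hw_h\to0$ in $\Lt$. The translation $(\varphi,Q)\mapsto(\varphi+w_h,Q)$ maps $\cS$ onto the admissible set of $\widehat{\cJ}_h$. The triangle inequality for the weighted $\Lt$ norm defined by the two energies gives
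\[
\big|\widehat{\cJ}_h(\varphi+w_h,Q)^{1/2}-\cJ_h(\varphi,Q)^{1/2}\big|\le C\norm{\nabla^hw_h}_{\Lt}\longrightarrow0,
\]
uniformly on $\cS$. So the conclusions of Theorem~\ref{t:main} pass from $\cJ_h$ to $\widehat{\cJ}_h$.
\end{proof}

\subsection{A comparison of the proofs}

Both proofs consist of compactness, a lower bound and a recovery sequence. They differ in the following respects.
\begin{itemize}
\item In \cite{MGN} the transverse derivative is minimized out at positive thickness. This produces two additional homogenized energies, which depend on $h$ and $\eta_3$ and whose limits must then be identified. Here Lemma~\ref{l:F} moves the coefficients to the midsurface first, and these energies never appear.
\item The optimal director and the membrane energy are found in \cite[Section 6 and Appendix]{MGN} by solving an equation for the Biot stress and substituting the solution term by term. The curvature energy is the subject of \cite{MBGN}. Lemma~\ref{l:alg} replaces both calculations.
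\item The upper bound in \cite{MGN} uses one ansatz for each field, a Taylor expansion of the strain energy, separate estimates for the curvature energy, and a double limit. Here it follows from the product rule applied to \eqref{e:rec}. This sequence also satisfies the Dirichlet condition, whereas the corrector in \cite{MGN} is not required to vanish on $\gamma$.
\end{itemize}

\section{Conclusion}

The Cosserat membrane shell model follows from two facts about maps into $\SE$. Along sequences of bounded energy, every weak limit of $D_hg_h$ has the form $(D'g,\zeta)$. Conversely, every such field with $g\in\cS_\omega$ and $\zeta\in\Lt(\omega,\se)$ is a strong limit. Since the energy is convex in $D_hg_h$, its $\Gamma$-limit is the minimum over $\zeta$. Isotropy serves only to evaluate this minimum in closed form.

\end{document}
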